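\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\sa}{\mathcal S_A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\hS}{\widehat S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title[Encoding by prescribed shifts]{ENCODING OF SOLENOIDS AND TORAL AUTOMORPHISMS BY PRESCRIBED SHIFTS OF FINITE TYPE}
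\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic integer matrix $A$ defines an automorphism of a torus or of a solenoid. We ask which shifts of finite type come from Markov partitions of this automorphism. Let $u$ be the number of expanding eigenvalues, and let $L=\pm\bigwedge^uA$. We show (Theorem \ref{thmain}) that every mixing shift of finite type of the right entropy occurs, provided its matrix is shift equivalent to a block triangular matrix with $L$ on the diagonal. No positivity or irreducibility is assumed of $A$, and $A$ is not replaced by a power.

When the characteristic polynomial of $L$ is irreducible, this determines all zeta functions of Markov partitions. When $A$ is expansive, it determines all the shifts. In particular the full shift on $|\det A|$ letters always encodes the solenoid, even if no digit set for $A$ satisfies the tiling condition.
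\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

Fix a nonsingular $d\times d$ integer matrix $A$ with no eigenvalue on the unit circle. The map $x\mapsto A^Tx$ of $\br^d/\bz^d$ lifts to an automorphism $\sigma_A$ of the {\it solenoid}
$$\sa:=\{(z_n)_{n\geq0}\,|\,z_n\in\br^d/\bz^d,\ A^Tz_{n+1}=z_n\}.$$
If $|\det A|=1$, this is a hyperbolic automorphism of the torus. If $A$ is {\it expansive}, meaning that all eigenvalues lie outside the unit circle, it is the system used by Dutkay, Jorgensen and Picioroaga \cite{DJP09} to realize wavelet representations.

A nonnegative integer matrix $B$ is the adjacency matrix of a graph, and the bi-infinite paths in this graph form a shift of finite type $\Sigma_B$. We take $B$ primitive, so that $\Sigma_B$ is mixing. A path is {\it doubly transitive} if it contains every finite path infinitely often in both directions. We say that $\Sigma_B$ {\it encodes} $\sa$ if there is a continuous, bounded-to-one map of $\Sigma_B$ onto $\sa$ which takes the shift to $\sigma_A$, and for which every doubly transitive path is the only preimage of its image. Markov partitions produce such encodings, but the general constructions give little control of $B$. Our aim is to prescribe $B$ in advance.

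{\bf Motivation from homology.} Let $u\geq1$ be the number of eigenvalues of $A$ outside the unit circle, and let $\lambda$ be the absolute value of their product. The entropy of $\sigma_A$ is $\log\lambda$, so $\lambda$ has to be the spectral radius of $B$. The action on $u$-dimensional homology provides one integer matrix with this spectral radius, namely
\begin{equation}\label{eqL}
L:=\pm\ext^uA,\qquad\mbox{the sign being that of the product of the expanding eigenvalues.}
\end{equation}
The number $\lambda$ is a simple eigenvalue of $L$, and all other eigenvalues are smaller in modulus. In general $L$ has entries of both signs, and its trace may be negative.

Our main result (Theorem \ref{thmain}) says that containing $L$ is enough. {\it If $B$ is primitive, has spectral radius $\lambda$, and is shift equivalent over $\bz$ to a block triangular matrix with $L$ as a diagonal block, then $\Sigma_B$ encodes $\sa$, and it is conjugate to the shift of a Markov partition.} Moreover, such a partition exists for every block triangular matrix of this kind whose eigenvalues satisfy the Perron condition and give nonnegative counts of periodic orbits.

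For expansive $A$ it follows that the mixing shifts of finite type which encode $\sa$ are exactly those of entropy $\log|\det A|$ (Corollary \ref{corexp}). For any $A$ such that $L$ has irreducible characteristic polynomial, we obtain the complete list of zeta functions of Markov partitions (Corollary \ref{corzeta}).

Section 3 describes encodings by graphs labelled with digits. Section 4 shows how to change the graph without changing the tiles. Section 5 constructs a first encoding whose tiles have very thin boundaries. In section 6 we change this encoding three times to reach the prescribed shift.

\section{Digit sets and Markov partitions}

Suppose first that $A$ is expansive, and let $\mathcal D$ be a complete set of representatives of $\bz^d/A^T\bz^d$. It is shown in \cite{DJP09} that radix expansions with digits in $\mathcal D$ encode $\sa$ when the attractor $X(A^T,\mathcal D)$ tiles $\br^d$ by $\bz^d$. If the attractor tiles by a sublattice of index $N$, the decoding map is $N$-to-one. The search for a good digit set is the problem of Haar bases \cite{GrHa94}, and for some matrices it has no solution \cite{LaWa99}. For these matrices, radix expansions do not tell us whether the full shift encodes $\sa$.

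For toral automorphisms, Markov partitions exist by the work of Sinai and Bowen \cite{Sin68,Bow70}. In dimension two much more is known. The partitions of Adler and Weiss \cite{AdWe70} can be chosen so that the matrix of the automorphism, up to sign and a change of basis, is also the matrix of the graph \cite[Theorem 8.4]{Adl98}. Arithmetic encodings in higher dimensions were built in \cite{KeVe98,Pra99,Sch00}. The work closest to ours is that of Manning \cite{Man02}. He constructs a Markov partition whose transition matrix is the transpose of the matrix induced in $u$-dimensional homology, under the hypothesis that this matrix is nonnegative. He shows that the hypothesis holds for some power of the automorphism, under a condition on the Galois group.

Both lines of work are cases of one problem.

{\bf Question.} Given $A$, which shifts of finite type encode $\sa$?

When the target is itself a shift of finite type, the corresponding problem was solved for full shifts by Marcus \cite{Mar79}, and for closing maps by Ashley \cite{Ash91}. We use Ashley's theorem in our last step.

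Several of our tools have ancestors. The coincidence condition of section 3 is a form of the overlap condition of \cite{Sol97}. In section 4, polynomial matrices and products over periodic orbits are used as in \cite{KOR00}, short orbits are replaced as in \cite{Boy83}, and the ring of convergent integer power series comes from \cite{Har84}. The realization of shift equivalence classes by primitive matrices, without any geometry, is the subject of \cite{BoHa93}. In section 5 we deduce coincidence from finiteness of expansions, as is customary in Pisot numeration \cite{Aki02,Sch00}. The complex of section 6 is modelled on Putnam's homology \cite{Put14}.

\section{Definitions and notations}

\subsection{The lattice $\Gamma$ and the group $G$}
Write $\alpha:=A^T$, and put
$$\Gamma:=\bigcup_{n\geq0}\alpha^{-n}\bz^d,\qquad \mathbb K:=\varprojlim\Gamma/\alpha^n\bz^d.$$
Let $E$ and $E^s$ be the expanding and contracting subspaces of $\alpha$ in $\br^d$, and let $F:=E^s\times\mathbb K$. We use the following standard facts. The diagonal copy of $\Gamma$ is discrete and cocompact in $E\times F$. The quotient is $\sa$, and $\alpha$ induces $\sigma_A$. There are a norm $|\cdot|_E$, a proper translation invariant metric $|\cdot|_F$, and a number $\theta<1$ such that
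$$|\alpha^{-1}x|_E\leq\theta|x|_E,\qquad|\alpha y|_F\leq\theta|y|_F.$$
The map $\alpha$ multiplies Haar measure, written $|\cdot|$, by $\lambda$ on $E$ and by $1/\lambda$ on $F$. Haar measure on $\sa$ is the only invariant probability measure of entropy $\log\lambda$ \cite{Ber69}.

Let $G$ be the group of affine maps $g(z)=\alpha^{-n}z+\gamma$, with $n\in\bz$ and $\gamma\in\Gamma$, and put $\deg g:=n$. This is the wavelet group of $\alpha$. It acts on $E$ and on $F$. We write
$$\cR:=\bz[G],\qquad S:=\bz[t,t^{-1}],$$
and denote by a bar the homomorphism $\cR\to S$ given by $\bar g=t^{\deg g}$.

\subsection{Dimension modules}
For an $n\times n$ integer matrix $M$ let $D(M):=S^n/S^n(I-tM)$. This is the direct limit of the row vectors $\bz^n$ under $M$, so it is torsion free as a group. Two matrices are {\it shift equivalent} over $\bz$ exactly when these modules are isomorphic, and then they have the same polynomial $\det(I-tM)$; see \cite{LiMa95}. The pairing
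\begin{equation}\label{eqpair}
\langle a,b\rangle:=a(I-tM)^{-1}b^T\in\bq(t)/S
\end{equation}
identifies each of $D(M)$, $D(M^T)$ with the module of homomorphisms from the other to $\bq(t)/S$.

Define integers $o_n(M)$ by $\tr M^n=\sum_{m|n}m\,o_m(M)$. Equivalently,
$$\det(I-tM)=\prod_{n\geq1}(1-t^n)^{o_n(M)}.$$
If $M$ is nonnegative, $o_n(M)$ counts the periodic orbits of least period $n$.

\begin{definition}
An integer matrix $M$ is {\it admissible} if $\lambda$ is a simple eigenvalue of $M$, all other eigenvalues have smaller modulus, and $o_n(M)\geq0$ for all $n$.
\end{definition}

Every matrix which is shift equivalent to a primitive matrix of spectral radius $\lambda$ is admissible. We need the following special case of the main theorem of \cite{Ash91}.

\begin{theorem}[Ashley]\label{thashley}
If the primitive matrices $B$ and $C$ are shift equivalent, then there is a factor map from $\Sigma_B$ onto $\Sigma_C$ under which every doubly transitive path has exactly one preimage.
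\end{theorem}

\subsection{Digit systems}
A {\it labelled graph} is a finite directed graph, with vertex set $V$ and with an edge leaving every vertex, in which each edge $e$ carries a map $g_e(z)=\alpha^{-1}(z+d_e)$ with $d_e\in\Gamma$. We identify it with the matrix $\bC$ over $\cR$ whose entries are $\bC_{ij}=\sum_{e:i\to j}g_e$. Its adjacency matrix is $C$, so $\bar\bC=tC$. For a path $w=e_1\dots e_n$ put $g_w:=g_{e_1}\cdots g_{e_n}$. The {\it tiles} are the nonempty compact sets $T_i\subset E$ determined by
\begin{equation}\label{eqtiles}
T_i=\bigcup_{e:i\to j}g_eT_j.
\end{equation}

A {\it piece} is a pair $P=(g,i)\in G\times V$. Its degree is $\deg g$, its tile is $T(P):=gT_i$, and its {\it children} are the pieces $(gg_e,j)$ for the edges $e:i\to j$. We speak in the same way of parents, descendants and ancestors. The row vectors $a\in\cR^V$ are the finite integer combinations $\sum a_PP$ of pieces, the basis vector $\mathbf e_i$ being $(1,i)$. Put
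$$\cM(\bC):=\cR^V/\cR^V(I-\bC).$$
In this module a piece equals the sum of its children. The $\Gamma$-coinvariants of $\cM(\bC)$ are $D(C)$. We call $a$ a {\it relation} if $\sum a_P1_{T(P)}=0$ almost everywhere. Let $\|a\|:=\sum|a_P|\,|T(P)|$, and let $\|a\|_\bC$ be the quotient seminorm on $\cM(\bC)$. For large $n$, let $a_n$ be obtained from $a$ by replacing each piece by its descendants of degree $n$.

We also allow edges whose label has any positive degree $n$. Such an edge is shorthand for a string of $n$ ordinary edges through $n-1$ new vertices. These vertices can be eliminated from $\cM(\bC)$ without changing its seminorm, and we omit them from matrices. Lengths and periods of paths are measured by degree.

Suppose that the tiles have positive measure and that the unions \eqref{eqtiles} are disjoint up to null sets. We then call $\bC$ {\it non-overlapping}. Almost every $x\in T(P)$ then lies in the tile of exactly one descendant of $P$ in each generation. These descendants form the {\it chain} of $x$ in $P$. Also, different paths from a piece lead to different pieces.

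\begin{definition}
A labelled graph is {\it coincident} if it is non-overlapping and, for all pieces $P,Q$ and almost every $x\in T(P)\cap T(Q)$, the chains of $x$ in $P$ and in $Q$ eventually agree. It is a {\it digit system} if $C$ is primitive with spectral radius $\lambda$. A coincident digit system is called {\it exact}.
\end{definition}

\begin{lemma}\label{lemnorm}
Let $\bC$ be non-overlapping.

{\rm(i)} $\bC$ is coincident if and only if $\|P-Q\|_\bC\leq|T(P)\triangle T(Q)|$ for all pieces $P,Q$.

{\rm(ii)} If $\bC$ is coincident and $a$ is a relation, then $\sum_n\|a_n\|<\infty$. Hence $a=a_n+b_n(I-\bC)$ with $\|a_n\|\to0$ and $\|b_n\|$ bounded.
\end{lemma}

\begin{proof}
(i) Subdivision does not increase the norm, and for large $n$ the vector $a_n$ depends only on the class of $a$. So $\|a\|_\bC=\lim\|a_n\|$. For $a=P-Q$, the number $\|a_n\|$ is $|T(P)|+|T(Q)|$ minus twice the total measure of the common descendants of degree $n$. This gives (i).

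(ii) Consider pairs of descendants of pieces of $a$ which have equal degree and intersecting tiles. Up to the action of $G$, such a pair is $(1,i),(\gamma,j)$ with $\gamma\in\Gamma$. Passing to children replaces $\gamma$ by $\alpha\gamma+d_{e'}-d_e$, so $|\gamma|_F$ is bounded. Since the tiles meet, $|\gamma|_E$ is bounded too. Thus there are finitely many types of pairs. Choose $m$ so that, for each type, the chains merge within $m$ steps on at least half of the intersection. Then the set of $x$ whose chains in the pieces of $a$ have not all merged by degree $n$ has exponentially small measure. At almost every other $x$, the merged piece has coefficient $\sum a_P1_{T(P)}(x)=0$ in $a_n$. So $\|a_n\|$ decays exponentially. Finally, $a_n-a_{n+1}=a_n(I-\bC)$.
\end{proof}

Let $\bC$ be a digit system. Its {\it windows} are the nonempty compact sets $W_j\subset F$ with $W_j=\bigcup_{e:i\to j}g_e^{-1}W_i$. A piece $P=(g,i)$ has the window $W(P):=gW_i$, which is the union of the windows of its parents, and the {\it rectangle} $T(P)\times W(P)$. For a path $\omega=(e_n)\in\Sigma_C$ there is a unique bounded sequence in $E\times F$ with $z_n=g_{e_n}z_{n+1}$. The {\it decoding map}
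$$\pi:\Sigma_C\to\sa,\qquad\pi(\omega):=z_0+\Gamma,$$
is continuous and takes the shift to $\sigma_A$. As $\omega$ runs over the paths with $e_0$ starting at $i$, the point $z_0$ runs over $T_i\times W_i$.

The {\it dual system} is obtained by reversing the edges, inverting the labels, replacing $\alpha$ by $\alpha^{-1}$, and exchanging $E$ and $F$. It has the same pieces, with degrees of opposite sign. Tiles and windows are exchanged, and so are children and parents. Its dimension module is $D(C^T)$. Sections 3 and 4 use only the facts listed in 3.1, which are symmetric, so their results apply to dual systems too.

\begin{proposition}\label{propexact}
For a digit system $\bC$ the following are equivalent.

{\rm(i)} $\bC$ is exact.

{\rm(ii)} $\pi^{-1}(\pi(\omega))=\{\omega\}$ for every doubly transitive $\omega$.

{\rm(iii)} The dual system is exact.

In this case $\pi$ is an encoding, the rectangles of any one degree tile $E\times F$ up to null sets, and the images of the cylinders $[e_{-n}\dots e_n]$ form a Markov partition for large $n$.
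\end{proposition}

\begin{proof}
The preimages of $z+\Gamma$ correspond to the bi-infinite lines of descent $(P_n)$, with $\deg P_n=n$, whose rectangles contain $z$.

(i)$\Rightarrow$(ii). Only finitely many pieces $Q$ of degree $0$ have a rectangle which meets that of $(1,i)$. Choose a typical $x\in T_i$. For some $m$, the only descendant of degree $m$ of these pieces whose tile contains $x$ is the one in the chain of $x$ in $(1,i)$. The tiles of the others are at positive distance from $x$. So a long initial part $w$ of the path of $x$ has this property: if $w$ occurs in $\omega$ at time $n$, then all the lines of descent over $\pi(\omega)$ have the same piece $P_{n+m}$. Between two common pieces the paths agree. This proves (ii). Since a bounded number of rectangles of each degree contain $z$, the same remark shows that $\pi$ is bounded-to-one.

(ii)$\Rightarrow$(i). The image of the measure of maximal entropy has entropy $\log\lambda$, so it is Haar measure. Hence $\pi$ is onto, and almost every point has one preimage. It follows that the rectangles of each degree tile $E\times F$. By Baire's theorem and irreducibility, all tiles and windows have interior points. The inequality $\lambda|T_i|\leq\sum_jC_{ij}|T_j|$ is an equality by the Perron--Frobenius theorem, so $\bC$ is non-overlapping.

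Choose a path $w$, from $i$ to $j$, such that $g_w^{-1}W_i$ lies in the interior of $W_j$. Almost every chain passes through $w$ infinitely often. After a passage which ends in degree $n$, the window contains the earlier window plus $\alpha^{-n}U$, where $U$ is a fixed neighborhood of $0$. So the windows along almost every chain increase to $F$. Thus, for almost every $x$, two chains of $x$ eventually contain pieces of equal degree whose rectangles meet in positive measure. These pieces are equal, which proves (i).

Condition (ii) is symmetric, so it is also equivalent to (iii). Finally, the image of a long cylinder is a small product of a tile and a window. Both factors are closures of their interiors, different images have disjoint interiors, and the set equations give the Markov property.
\end{proof}

\section{Changing the graph of a digit system}

A region which is tiled in two ways lets us modify the subdivision rule. We show in this section that such modifications, made rarely, give complete control of the dimension module modulo the relations used.

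\begin{definition}
A {\it flip} is a relation $\phi=\phi^+-\phi^-$, where $\phi^+$ is a sum of pieces, and $\phi^-$ is a sum of distinct pieces of one degree which have a common ancestor.
\end{definition}

We begin with an approximation lemma. For $0<r<1$, let $\hS$ be the ring of Laurent series $\sum a_nt^n$ with integer coefficients and finite norm $\|a\|_r:=\sum|a_n|r^n$. It is complete, and $S$ is dense in it.

\begin{lemma}\label{lemdense}
$SL_k(S)$ is dense in $SL_k(\hS)$.
\end{lemma}

\begin{proof}
It is enough to write $J\in SL_k(\hS)$ as a product of elementary matrices over $\hS$, since their entries can then be truncated. The ring $\bz((t))$ is Euclidean for the absolute value of the lowest coefficient. So $J$ is a product of elementary matrices over $\bz((t))$. Truncating these and dividing, we may assume that $J\equiv I \pmod{t^m}$. Here $m$ is large, depending only on $k$ and $r$.

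The matrices $J_\tau(t):=J(\tau t)$, $0\leq\tau\leq1$, form a norm continuous path of invertible matrices with real coefficients. For each $\tau$, choose recursively real matrices $Y_n$ with entries in $[-\frac12,\frac12]$ such that
$$Z_\tau:=J_\tau V_\tau,\qquad V_\tau:=I+\sum_{n\geq m}Y_nt^n,$$
has integer coefficients. Then $V_\tau$ is close to $I$, so $Z_\tau\in GL_k(\hS)$. Also $Z_0=I$ and $Z_1=J$. If $\tau'$ is near $\tau$, then $Z_\tau^{-1}Z_{\tau'}=V_\tau^{-1}J_\tau^{-1}J_{\tau'}V_{\tau'}$ is close to $I$. By Gaussian elimination it is a product of elementary matrices and an invertible diagonal matrix over $\hS$. Hence the same is true of $J$. The diagonal factor now has determinant $1$, so it is a product of elementary matrices by Whitehead's lemma.
\end{proof}

\begin{theorem}\label{thchange}
Let $\bC$ be an exact digit system with $\tr C>0$. Let $\Phi$ be a finite set of flips, and let $H$ be the quotient of $D(C)$ by their classes. Let $M$ be admissible, and let $\mu:D(M)\to H$ be a surjective homomorphism. Then there are an exact digit system $\bC'$ and a $G$-equivariant map $\kappa$ from its pieces onto the pieces of $\bC$ such that:

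{\rm(i)} $T(Q)=T(\kappa Q)$ for every piece $Q$;

{\rm(ii)} $\kappa$ takes the rows of $I-\bC'$ into the $\cR$-module generated by $\Phi$ and the rows of $I-\bC$;

{\rm(iii)} there is an isomorphism $D(C')\cong D(M)$ under which the map $D(C')\to H$ induced by $\kappa$ is $\mu$.
\end{theorem}

\begin{proof}
Fix $\rho\in(1,\lambda)$ larger than the moduli of all eigenvalues of $C$ and $M$ other than $\lambda$, and fix $r\in(1/\lambda,1/\rho)$. Then
\begin{equation}\label{eqorb}
o_n(C)-o_n(M)=O(\rho^n).
\end{equation}

{\it Step 1: special edges.} Let $\ell$ be a loop. Let $c\neq\ell$ be a simple cycle at the same vertex, and let $e$ be its last edge. For $\phi\in\Phi$, the pieces of $\phi^-$ are reached from one piece at this vertex by certain paths $p$ of equal length. Choose $k$ so that $w:=ec^k$ is longer than all the paths $cp$.

Pass to the graph whose vertices record the last $|w|$ edges read. This changes neither the tiles, nor the module $\cM(\bC)$, nor the periodic orbits. Let $*$ be the vertex $w$. A {\it return} is a path from $*$ to $*$ which does not meet $*$ in between. Call it {\it short} if its length is at most $n_0$. We take $n_0$ so large that the concatenations of short returns form a mixing shift of entropy greater than $\log(1/r)$. By \eqref{eqorb} there is $n_1>n_0$ such that, for all $n\geq n_1$:
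\begin{itemize}
\item[(a)] at least $r^{-n}$ concatenations of short returns have length $n$;
\item[(b)] at least $o_n(C)-o_n(M)$ orbits of least period $n$ consist of short returns.
\end{itemize}

We now select some {\it special} paths from $*$. For each $\phi\in\Phi$ take the paths $\ell^ncp$. For each vertex $j$ take the path $\ell^nc^kp_j$, where $p_j$ is a shortest nonempty path from $*$ to $j$; this path ends at $j$. Use a different exponent $n\geq n_1$ for each $\phi$ and each $j$. Then no special path is a prefix of another. Since $w$ does not contain $\ell$, no special path comes back to $*$ before its end.

Replace the edges leaving $*$ by long edges, one for each minimal path from $*$ which is not a proper prefix of a special path. This adds multiples of other rows of $I-\bC$ to the row $*$. So again the tiles, the module and the numbers of periodic orbits are unchanged. The special paths have become {\it special edges}. Let $o_n'$ count the orbits of least period $n$ which use a special edge. It vanishes for $n<n_1$, so by (b) and admissibility
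\begin{equation}\label{eqspecial}
o_n'\leq o_n(M)\qquad(n\geq1).
\end{equation}

A {\it marker} is a return which is not short and has no special edge. There are infinitely many markers, since a return may begin with any power of $\ell$. Fix two markers $a_*,b_*$, and let $g_*$ be the label of the special edge chosen for the vertex $*$. Put
$$n_*:=n_1+|a_*|+|b_*|+\deg g_*.$$
We take the markers so long that $r^{n_*}\leq\frac12$.

{\it Step 2: short periodic orbits.} Let $n_2,n_3$ be large integers. Let $\mathcal O$ be the set of periodic orbits of period at most $n_2$ without special edges; it contains $\ell$. To each $o\in\mathcal O$ attach a permutation $\tau_o$ of a finite set. For $o\neq\ell$ it is one cycle of length $n_3$. For $o=\ell$ it has, in addition, $o_n(M)-o_n'$ cycles of length $n$ for each $n\leq n_2$. This is possible by \eqref{eqspecial}.

Define a labelled graph $\bC_1$ with vertex set $V_1$ as follows. A vertex consists of a vertex of the present graph and a {\it memory}, which is a path of at most $2n_2$ non-special edges ending there. If the memory has $2n_2$ edges and runs along some $o\in\mathcal O$, the vertex also has a {\it counter} in the set permuted by $\tau_o$. Note that $2n_2-1$ consecutive edges already determine $o$ and the position in $o$.

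Each edge lifts, with its label, to exactly one edge from each vertex above its start. A special edge erases the memory. Any other edge is appended to it, the oldest edge being dropped when necessary. The counter starts at a fixed value, and $\tau_o$ is applied each time we pass a fixed position of $o$. We identify the old vertices with the vertices of empty memory, and write $v^0$ for the old vertex below $v\in V_1$.

The graph $\bC_1$ may be reducible, but it has the old tiles and it is coincident. Indeed, after two chains have merged in $\bC$, they almost surely read $w$ followed by a special path, and then they have merged in $\bC_1$.

A periodic orbit outside $\mathcal O$ has exactly one lift, of the same period. The lifts of $o\in\mathcal O$ correspond to the cycles of $\tau_o$. So the matrix $\Theta:=I-\bar\bC_1$ has
\begin{equation}\label{eqdet}
\det\Theta=\prod_{n\leq n_2}(1-t^n)^{o_n(M)}\prod_{n>n_2}(1-t^n)^{o_n(C)}\prod_{o\in\mathcal O}(1-t^{n_3|o|}).
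\end{equation}
By \eqref{eqorb} and $\rho r<1$, we can choose $n_2$ and then $n_3$ so that
\begin{equation}\label{eqclose}
\left\|\frac{\det(I-tM)}{\det\Theta}-1\right\|_r<r^{n_*}.
\end{equation}
We also require that there be at least three vertices of nonempty memory, and at least as many as are needed to index a set of generators of $\ker\mu$. From now on $\bC_1$ is fixed.

Let $\mathbf c_v$ be the row $v$ of $\bC_1$. Let $\Phi_1$ be the matrix whose rows are the following relations of $\bC_1$:
\begin{itemize}
\item $\mathbf e_v-\mathbf e_{v^0}$ and $\mathbf c_v-\mathbf e_{v^0}$, for $v\in V_1$;
\item the flips in $\Phi$, moved by $G$ and lifted so that $\phi^-$ is the sum of the special edges chosen for $\phi$. We first subdivide $\phi^+$, so that it has positive degree after the move.
\end{itemize}
For each row $\phi$ there is $g_\phi\in G$, of degree at least $0$, such that $g_\phi\phi^-$ is a sum of special edges. So adding $g_\phi\phi$ to a row $\mathbf c_v$ with $v^0=*$ gives again a sum of pieces of positive degree. One row plays a separate role:
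$$\phi_*:=\mathbf c_*-\mathbf e_*,\qquad g_{\phi_*}=g_*.$$
The rows of $I-\bC_1$ are differences of rows of $\Phi_1$. The rows of $\bar\Phi_1$ generate the kernel $\mathcal N$ of the natural map $S^{V_1}\to H$.

{\it Step 3: inserting relations.} Choose distinct markers $a_{v\phi}$ and $b_\phi$, for $v\in V_1$ and $\phi$ in $\Phi_1$, with $a_{*\phi_*}=a_*$ and $b_{\phi_*}=b_*$. Let $p_v'$ be a shortest path from $v^0$ to $*$, which is empty if $v^0=*$. Put
$$n_{v\phi}:=n_1+|p_v'|+|a_{v\phi}|+|b_\phi|+\deg g_\phi,$$
so that $n_{*\phi_*}=n_*$. Let $h^0_{v\phi}:=t^{|b_\phi|+\deg g_\phi}$ if $v^0=*$ and $v\neq*$, and let $h^0_{v\phi}:=0$ otherwise. Suppose that $h$ is a matrix over $S$ with
\begin{equation}\label{eqroom}
\|h_{v\phi}\|_r\leq r^{n_{v\phi}}\qquad\mbox{for all }v,\phi.
\end{equation}
We will construct a strongly connected graph $\bC'$ whose dimension module is presented by $\Theta-(h^0+h)\bar\Phi_1$.

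We select certain paths of $\bC_1$, called {\it triggers}. Each has a sign $\epsilon$ and belongs to a row $\phi$. Below, $s$ denotes a concatenation of short returns.
\begin{itemize}
\item The path $b_\phi$, starting at any $v\neq*$ with $v^0=*$, is a positive trigger.
\item For a term $mt^n$ of $h_{v\phi}$ with $m>0$, take $m$ positive triggers $p_v'a_{v\phi}s$ starting at $v$, of length $n-\deg g_\phi$.
\item For such a term with $m<0$, take $|m|$ negative triggers $p_v'a_{v\phi}s\,b_\phi$ starting at $v$, of length $n-\deg g_\phi$.
\end{itemize}
By \eqref{eqroom} we have $n\geq n_{v\phi}$ and $|m|\leq r^{n_{v\phi}-n}$. So (a) provides enough distinct paths $s$. Let $\bH_{v\phi}$ be the sum of $\epsilon\,g_pg_\phi$ over the triggers $p$ for $\phi$ which start at $v$. Then $\bar\bH=h^0+h$.

For a path $\omega$, let $f(\omega)$ be the sum of $\epsilon\,g_\phi\phi$ over the triggers which are suffixes of $\omega$. The last marker in $\omega$ shows that at most one of them is positive. The last two markers show that at most one is negative, and a negative trigger ends with the positive trigger $b_\phi$. So $f(\omega)$ is either $0$ or a single term $g_\phi\phi$.

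Let $k'$ bound the number of edges in a trigger. The vertices of $\bC'$ are the pairs $(v,\omega)$, where $\omega$ is a path of at most $k'$ non-special edges of $\bC_1$ ending at $v$. The row of $(v,\omega)$ is $\mathbf c_v+f(\omega)$. In it, a non-special edge of $\mathbf c_v$ is appended to $\omega$, the oldest edge being dropped when necessary. All the other terms lead to vertices $(v',\emptyset)$. We identify $(v,\emptyset)$ with $v$, and we claim that
\begin{equation}\label{eqmodule}
\cM(\bC')=\cR^{V_1}/\cR^{V_1}(I-\bC_1-\bH\Phi_1).
\end{equation}

To see this, define an $\cR$-linear map by
$$\beta(v,\omega):=\mathbf e_v+\sum\epsilon\,g_{p''}g_\phi\phi.$$
The sum is over all factorizations $p'p''$ of triggers in which $p'$ is a nonempty suffix of $\omega$; the path $p''$ may be empty. Apply $\beta$ to the row $(v,\omega)$ of $\bC'$. The terms with $p''$ empty come from $f(\omega)$. The terms with $p''$ nonempty come from the children, as do the triggers which start at $v$. The result is $\mathbf c_v+(\bH\Phi_1)_v+\beta(v,\omega)-\mathbf e_v$. So $\beta$ takes the row $(v,\omega)$ of $I-\bC'$ to the row $v$ of $I-\bC_1-\bH\Phi_1$.

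Now put $\zeta(v,\omega):=(v,\omega)-\beta(v,\omega)\in\cM(\bC')$, so that $\zeta(v,\emptyset)=0$. Subtracting two rows with the same $v$ gives
$$\zeta(v,\omega)-\zeta(v,\omega')=\sum_{e:v\to v'}g_e\big(\zeta(v',\omega e)-\zeta(v',\omega'e)\big),$$
where $e$ runs over non-special edges. After $k'$ iterations the two recorded paths agree. Hence $\zeta=0$, and \eqref{eqmodule} follows.

The graph $\bC'$ is strongly connected. Indeed, from any vertex we can go to a vertex above $*$ and then read $b_\phi b_\phi$, with $\phi=\mathbf e_v-\mathbf e_{v^0}$. At that point $f(\omega)=g_\phi\phi$, so an edge leads to $(v,\emptyset)$. Every vertex can be reached from one of these.

Since the rows of $\Phi_1$ are relations, the old tiles satisfy the set equations of $\bC'$ without overlaps, up to null sets. They satisfy them exactly, because each tile is the support of the measure restricted to it. So they are the tiles of $\bC'$. Let $\kappa$ forget all recorded paths and counters. On a piece inside a long edge, let $\kappa$ first pass to the end of that edge. Then (i) and (ii) hold.

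{\it Step 4: coincidence.} We show that there is $\varepsilon>0$, depending only on $\bC_1$ and $\Phi_1$, such that $\bC'$ is coincident whenever
\begin{equation}\label{eqsmall}
\sum_{\phi\neq\phi_*}\big(\|h^0_{v\phi}\|_r+\|h_{v\phi}\|_r\big)\leq\varepsilon\qquad\mbox{for all }v.
\end{equation}
Let $\nu_*:=\|\phi_*\|_{\bC'}$, and let $\nu$ be the largest seminorm $\|\phi\|_{\bC'}$ of the other rows of $\Phi_1$. An element of degree $n\geq0$ multiplies seminorms by $\lambda^{-n}\leq r^n$. By \eqref{eqmodule}, the row $v$ of $I-\bC_1$ equals $\sum_\phi\bH_{v\phi}\phi$ in $\cM(\bC')$. For $v=*$ this gives $\nu_*\leq\frac12\nu_*+\varepsilon\nu$. So every row of $I-\bC_1$ has seminorm at most $2\nu_*+\varepsilon\nu\leq5\varepsilon\nu$. Lemma \ref{lemnorm}(ii), applied to $\bC_1$, now gives $\nu\leq c'\varepsilon\nu$, where $c'$ depends only on $\bC_1$ and $\Phi_1$.

Take $\varepsilon<1/c'$. Then the rows of $\Phi_1$ and of $I-\bC_1$ have seminorm zero. Hence $\|a\|_{\bC'}\leq\|a\|_{\bC_1}$ for $a\in\cR^{V_1}$. Also $(v,\omega)-\mathbf e_v$ has seminorm zero, since $\zeta=0$. By Lemma \ref{lemnorm}(i), $\bC'$ is coincident.

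{\it Step 5: the choice of $h$.} By \eqref{eqdet}, $\det\Theta$ differs from $\det(I-tC)$ by cyclotomic factors. So its only zero in $|t|\leq r$ is the simple zero $1/\lambda$. Let $q$ be $\det\Theta$ divided by the irreducible factor with this zero. Then $q(0)=\pm1$, and $q$ is invertible in $\hS$. The measure of tiles defines a nonzero homomorphism $H\to\br$ under which $t$ acts as $1/\lambda$. So $1/\lambda$ is not an eigenvalue of $t$ on the torsion free group $\mathcal N/S^{V_1}\Theta$, and therefore
\begin{equation}\label{eqq}
q\,\mathcal N\subset S^{V_1}\Theta.
\end{equation}

Put $\Theta_0:=\Theta-h^0\bar\Phi_1$. By \eqref{eqq}, the matrix $\Theta_0\Theta^{-1}$ has entries in $\hS$. The column $\phi_*$ of $h^0$ only adds multiples of the row $*$ of $\Theta$ to other rows. So $\det\Theta_0/\det\Theta$ tends to $1$ in $\hS$ as the lengths of the markers $b_\phi$, $\phi\neq\phi_*$, tend to infinity. Choose them so long that $h^0$ contributes less than $\varepsilon/2$ to \eqref{eqsmall}, and so that, by \eqref{eqclose},
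$$\det(I-tM)=(1+\xi)\det\Theta_0,\qquad\xi\in\hS,\quad\|\xi\|_r<r^{n_*}.$$
Fix the remaining markers. Let $\Theta_1$ be $\Theta_0$ with the row $*$ multiplied by $1+\xi$. That row is $-\bar\phi_*$. So $\Theta_1=\Theta_0-h^1\bar\Phi_1$, where $h^1$ has the single entry $\xi$ in position $(*,\phi_*)$. Thus $h^1$ satisfies \eqref{eqroom} and \eqref{eqsmall} strictly. It remains to replace it by a suitable matrix over $S$.

Lift the map $S^{V_1}\to H$ through $\mu$, sending the differences $\mathbf e_v-\mathbf e_{v^0}$ onto generators of $\ker\mu$. We get a surjection $S^{V_1}\to D(M)$. Its kernel is stably free of rank $|V_1|$ by Schanuel's lemma. A stably free module whose rank exceeds the Krull dimension of a Noetherian ring is free \cite{Bas68}, and $S$ has dimension $2$. Let the rows of $\Theta_2$ be a basis of this kernel. They lie in $\mathcal N$. Two square presentations of a module have the same determinant up to a unit, so we may assume $\det\Theta_2=\det(I-tM)$.

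The matrices $J_i:=\Theta_i\Theta^{-1}$, $i=1,2$, have entries in $\hS$. They have the same determinant, which is a unit by \eqref{eqclose}. By Lemma \ref{lemdense} there is $U\in SL(S)$ with $UJ_2$ as close to $J_1$ as we wish. Write $\Theta=X\bar\Phi_1$ and $q\bar\Phi_1=Y\Theta$, with $X,Y$ over $S$. Then
$$\Theta_0-U\Theta_2=h^2\bar\Phi_1,\qquad h^2:=h^1+(J_1-UJ_2)X,$$
and $h^2$ is close to $h^1$. The rows of the left side lie in $\mathcal N$, so it also equals $h^3\bar\Phi_1$ for some $h^3$ over $S$. Since $(h^2-h^3)\bar\Phi_1=0$, we have $(h^2-h^3)Y=0$. Hence
$$h^2=h^3+q^{-1}(h^2-h^3)\,(qI-YX),\qquad\mbox{where }(qI-YX)\bar\Phi_1=0.$$
Truncate the series in $q^{-1}(h^2-h^3)$. We obtain a matrix $h$ over $S$ which satisfies \eqref{eqroom} and \eqref{eqsmall}, and for which
$$\Theta-(h^0+h)\bar\Phi_1=U\Theta_2.$$

For this $h$, equation \eqref{eqmodule} gives (iii). The matrix $C'$ is irreducible and has the nonzero eigenvalues of $M$. So it is primitive, with spectral radius $\lambda$. By Step 4, $\bC'$ is exact.
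\end{proof}

\section{Encoding of lattice points}

To apply Theorem \ref{thchange} we need an exact system with many flips, whose dual also has many flips. We obtain it from a number system in which every lattice point has a finite expansion.

The projection of $\Gamma$ to $E$ is injective, since $\alpha^n\gamma\to0$ is impossible for a nonzero $\gamma\in\bz^d$. We regard $\Gamma$ as a subgroup of $E$. The set $\Gamma_c:=\{\gamma\in\Gamma\,|\,|\gamma|_F\leq c\}$ has a bounded number of points in each unit ball of $E$. By cocompactness, followed by a power of $\alpha^{-1}$, there is $c_0>0$ such that $\Gamma_{c_0}$ meets every unit ball. In particular $\Gamma$ is dense in $E$.

\begin{definition}
Let $\Delta\subset\Gamma$. A subset of $E$ is {\it $\Delta$-connected} if it is connected when we join points which differ by an element of $\Delta$. A set $\beta\subset E$ is {\it sparse} if, for every finite $\Delta$, the $\Delta$-connected subsets of $\beta$ have bounded cardinality.
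\end{definition}

Images of sparse sets under $G$ are sparse, and so are finite unions. Indeed, let $Y\subset\beta\cup\beta'$ be $\Delta$-connected. The components of $Y\cap\beta$ have bounded size, so $Y\setminus\beta$ is $\Delta'$-connected for a finite set $\Delta'$ independent of $Y$. Hence $Y\setminus\beta$, and with it $Y$, has bounded size.

\begin{lemma}\label{lemomega}
There are a compact set $\Omega\subset E$ containing the unit ball, an integer $N\geq1$, and a finite set $\mathcal D\subset\Gamma_{c_0}$, such that:

{\rm(i)} $\alpha^N\Omega=\Omega+\mathcal D$;

{\rm(ii)} $\partial\Omega$ has measure zero, is sparse, and does not meet $\Gamma$.
\end{lemma}

\begin{proof}
Take a convex polytope $Y$ containing the ball of radius $2$, with $f$ facets, in general position: no facet meets $\Gamma$ or is parallel to a nonzero element of $\Gamma$. Then each coset of $\Gamma$ has at most $f$ points on $\partial Y$. Put
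$$\Delta_0:=\{\gamma\in\Gamma\,|\,|\gamma|_E\leq\operatorname{diam}Y+2,\ |\gamma|_F\leq5c_0\}.$$
By compactness, for small $\varepsilon<1$ the closed $\varepsilon$-neighborhood of $\partial Y$ misses $\Delta_0$, and its $\Delta_0$-connected subsets have at most $f$ points.

For large $N$ let $\mathcal D:=\Gamma_{c_0}\cap\alpha^NY$, and define $\Omega$ by (i). Then $\Omega$ lies within $\varepsilon$ of $Y$. Let $Y'$ be the set of points of $Y$ at distance at least $\varepsilon$ from $\partial Y$. For $x\in Y'$, write $\alpha^Nx=\gamma+b$ with $\gamma\in\Gamma_{c_0}$ and $|b|_E\leq1$. If $\theta^N<\varepsilon$, then $\gamma\in\mathcal D$ and $b\in Y'$. So $\alpha^NY'\subset Y'+\mathcal D$, and $Y'\subset\Omega$. Thus $\Omega$ contains the unit ball, and $\partial\Omega$ lies within $\varepsilon$ of $\partial Y$.

For $x\in\partial\Omega$, choose $\gamma\in\mathcal D$ with $\varphi(x):=\alpha^Nx-\gamma\in\Omega$. Then $\varphi(x)\in\partial\Omega$. For the digits used here, $\alpha^{-N}\gamma$ is within $2\varepsilon$ of $\partial Y$, so there are $O(\varepsilon\lambda^N)$ of them. Hence $|\partial\Omega|\leq O(\varepsilon)|\partial\Omega|$, and $|\partial\Omega|=0$ if $\varepsilon$ is small.

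We may assume $\theta^N\leq\frac12$. If $x-x'\in\Gamma$, then $|\varphi(x)-\varphi(x')|_F\leq\frac12|x-x'|_F+2c_0$. So for every finite $\Delta$ there is $k$ such that $\varphi^k$ takes $\Delta$-connected subsets of $\partial\Omega$ to $\Delta_0$-connected ones. The former therefore have at most $f|\mathcal D|^k$ points. In the same way, some $\varphi^k$ would take a point of $\Gamma\cap\partial\Omega$ into $\Delta_0\cap\partial\Omega$, which is empty.
\end{proof}

Let $\cA$ be the ring of sets generated by the sets $g\Omega$, $g\in G$, modulo null sets. We represent its members by closures of open sets. Their boundaries are null, sparse, and disjoint from $\Gamma$. Every point of $E$ has arbitrarily small neighborhoods in $\cA$.

\begin{definition}
An exact digit system is {\it full} if its tiles belong to $\cA$, and every member of $\cA$ is a finite union of tiles $T(P)$ which are disjoint up to null sets.
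\end{definition}

\begin{proposition}\label{propfull}
There is a full digit system with $\tr C>0$.
\end{proposition}

\begin{proof}
Put $c_1:=(c_0+1)/(1-\theta)$ and $c_2:=(2c_1+1)/(1-\theta)$. We define a map
$$\tau:\Omega\to\Omega,\qquad\tau(x)=\alpha x-d(x).$$
As a rule, $d(x)$ is the first $\gamma\in\Gamma_{c_0}$, in a fixed enumeration, with $\alpha x-\gamma\in\Omega$. The exception is that $d=\alpha\gamma$ on a small neighborhood of each $\gamma\in\Omega\cap\Gamma_{c_1}$. We take these neighborhoods in $\cA$, disjoint, and containing no other point of $\Gamma_{c_2}$. So $d$ takes finitely many values, all in $\Gamma_{c_1}$. Its level sets are in $\cA$, and it is constant near every point of $\Gamma\cap\Omega$.

Every point of $\Gamma\cap\Omega$ is mapped to the fixed point $0$ by a power of $\tau$. Indeed, its orbit enters $\Gamma_{c_2}$ and stays there. Then $|\cdot|_F$ decreases by at least $1$ at each step until the orbit enters $\Gamma_{c_1}$, and the next step leads to $0$.

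For an integer $c$, let $\cA_c$ be the ring generated by the sets $\alpha^k\Omega+\gamma$ with $-c\leq k<N$ and $\gamma\in\Gamma_c$. Only finitely many of these meet $\Omega$, and $\cA=\bigcup_c\cA_c$. By Lemma \ref{lemomega}(i), for all large $c$,
\begin{equation}\label{eqdown}
\alpha\cA_c-\gamma\subset\cA_{c-1}\qquad(\gamma\in\Gamma_{c_1}).
\end{equation}
Fix $c$ in this range, so large that the level sets of $d$ are in $\cA_c$. Let $T_i$ be the atoms of $\cA_c$ in $\Omega$. By \eqref{eqdown}, $\tau T_i$ is a union of atoms $T_j$. Draw an edge $i\to j$ for each of them, with the digit $d(T_i)$. The atom $T_0$ containing $0$ is a neighborhood of $0$ and has a loop. Every atom has a point of $\Gamma$ in its interior, so every vertex leads to $0$. Keep only the vertices which can be reached from $0$. The resulting graph is primitive, with the positive eigenvector $(|T_i|)$ for the eigenvalue $\lambda$. It is a non-overlapping digit system with tiles $T_i$.

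To prove coincidence, let $x\in T_i$ and $x'\in T_j$ with $x'-x\in\Gamma$. For large $k$, the difference $\gamma_k:=\tau^kx'-\tau^kx$ lies in $\Gamma_{c_2}$, so it lies in a finite set. For almost every $x$, the points $\tau^kx$ accumulate at $0$. When $\tau^kx$ is close enough to $0$, we have $\gamma_k\in\Omega$, and $\tau^kx'$ has the same digits as $\gamma_k$ until the orbit of $\gamma_k$ reaches $0$. Meanwhile $\tau^kx$ has the digits $0$. So the orbits of $x$ and $x'$ meet, which means that the chains merge.

Finally let $U\in\cA$. After applying a power of $\alpha^{-1}$ we may assume $U\subset T_0$. By \eqref{eqdown}, $g_w^{-1}U\in\cA_c$ for all long paths $w$. So every tile of a late generation in $T_0$ is, up to a null set, inside $U$ or disjoint from $U$.
\end{proof}

\section{Encodings of the solenoid}

\subsection{The boundary of a tile}
We now locate the matrix $L$ inside a full system. Let $X$ be the Stone space of $\cA$, whose compact open sets are the members of $\cA$. There is a proper, continuous, $G$-equivariant surjection $p:X\to E$, which sends $\xi$ to the point common to all members of $\cA$ containing $\xi$. If $p(\xi)=p(\xi')$ and $U\in\cA$ contains just one of $\xi,\xi'$, then $p(\xi)\in\partial U$. Put
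$$X_j:=\{(\xi_0,\dots,\xi_j)\,|\,p(\xi_0)=\dots=p(\xi_j),\ \xi_i\neq\xi_{i+1}\},\qquad\cT^j:=C_c(X_j,\bz).$$
The usual alternating sum $\delta:\cT^j\to\cT^{j+1}$ makes this a complex of $G$-modules; for example, $\delta f(\xi,\xi')=f(\xi')-f(\xi)$. The coinvariants $\cT^j_\Gamma$ are $S$-modules.

\begin{proposition}\label{prophom}
{\rm(i)} The kernel of $\delta:\cT^0_\Gamma\to\cT^1_\Gamma$ is isomorphic to $D(L)$.

{\rm(ii)} The groups $\cT^0_\Gamma$ and $\cT^1_\Gamma/\delta\cT^0_\Gamma$ are torsion free.
\end{proposition}

\begin{proof}
Let $j\geq1$. Take a compact open set $K\subset X_j$ and a finite set $\Delta\subset\Gamma$. Join $\eta$ to $\eta+\gamma$ when both lie in $K$ and $\gamma\in\Delta$. The image of $K$ in $E$ lies in finitely many boundaries, so it is sparse. Hence the components have bounded size. Write the component of $\eta$ as $\eta+\Lambda_\eta$. The finite set $\Lambda_\eta\subset\Gamma$ is locally constant in $\eta$. The least points of the components, for a translation invariant order on $\Gamma$, form a compact open set $K_0$.

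Let $N_{K,\Delta}$ be the quotient of the $\Gamma$-module $\bz[\Gamma]\otimes C(K,\bz)$ by the relations $\gamma\otimes f=1\otimes f(\cdot-\gamma)$, where $\gamma\in\Delta$ and both functions are supported in $K$. The direct limit of these modules is $\cT^j$. Moving points within their components gives an isomorphism
\begin{equation}\label{eqinduced}
N_{K,\Delta}\cong\bz[\Gamma]\otimes C(K_0,\bz),\qquad1\otimes f\mapsto\sum_\gamma\gamma\otimes f_\gamma,
\end{equation}
where $f_\gamma(\eta)=f(\eta+\gamma)$ if $\gamma\in\Lambda_\eta$, and $f_\gamma(\eta)=0$ otherwise. Therefore $H_k(\Gamma;\cT^j)=0$ for $j,k\geq1$, and $\cT^j_\Gamma=\varinjlim C(K_0,\bz)$ is torsion free for $j\geq1$.

Next, push the constant sheaves $\bz$ on the fiber powers of $p$ forward to $E$. The resulting sheaves are c-soft, since the fiber powers are totally disconnected and proper over $E$. They form a resolution of $\bz$: a stalk is the complex of locally constant cochains on a nonempty fiber, which is contracted by choosing a base point. The complex $\cT^*$ is the normalization of the complex of compactly supported sections. So its cohomology is $H_c^*(E;\bz)$. This is $\bz$ in degree $u$ and zero otherwise, and $\alpha$ acts on it by the sign in \eqref{eqL}.

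Compare the two spectral sequences for the homology of $\Gamma$ with coefficients in $\cT^*$ \cite[Chapter VII]{Bro82}. They converge because $\Gamma$ has finite cohomological dimension. The first shows that the homology in total degree $-j$ is $H_{u-j}(\Gamma;\bz)=\ext^{u-j}\Gamma$. In the second, the terms $H_k(\Gamma;\cT^j)$ vanish unless $j=0$ or $k=0$, so there are no differentials after the first. Hence
$$H^j(\cT^*_\Gamma)\cong\ext^{u-j}\Gamma\qquad(j\geq0).$$
For $j=0$, the element $t^{-1}$ acts by $\pm\ext^u\alpha$. On row vectors this is the matrix $L$, which proves (i). The groups in (ii) are extensions of subgroups of $\cT^1_\Gamma$ and $\cT^2_\Gamma$ by $\ext^u\Gamma$ and $\ext^{u-1}\Gamma$ respectively. So they are torsion free.
\end{proof}

For a full system, sending a piece to the indicator of its tile defines a surjection $\cM(\bC)\to\cT^0$, and hence a surjection $D(C)\to\cT^0_\Gamma$. Put
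$$R:=\ker\big(D(C)\to\cT^0_\Gamma\big),\qquad Z:=\ker\big(D(C)\to\cT^0_\Gamma\to\cT^1_\Gamma\big).$$
By Proposition \ref{prophom}, $Z/R\cong D(L)$. The next proposition says that $R$ can be removed by flips, and $D(C)/Z$ by flips of the dual system.

\begin{proposition}\label{propflips}
Let $\bC$ be full.

{\rm(i)} $R$ is generated by the classes of finitely many flips $\phi$ for which $\phi^-$ is a single piece.

{\rm(ii)} There is a finite set $\Psi$ of flips of the dual system, consisting of pieces of degree $0$, with two properties. First,
\begin{equation}\label{eqorth}
\sum_Pa_P\psi_P=0
\end{equation}
for every $\psi\in\Psi$ and every relation $a$ of $\bC$ consisting of pieces of degree $0$. Second, the quotient of $D(C^T)$ by the classes of $\Psi$ is the dual of $Z$ under the pairing \eqref{eqpair}.
\end{proposition}

\begin{proof}
(i) Given a relation, consider the atoms of the ring generated by its tiles, and write each atom as a disjoint union of tiles. This partitions every tile of the relation, and each such partition is a flip of the required form. The relation is a combination of these flips. Finitely many suffice because $S$ is Noetherian.

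(ii) The relations of degree $0$ form a finitely generated $\bz[\Gamma]$-module. Indeed, the translates of a nonzero compactly supported function are linearly independent. So the module generated by the functions $1_{T_i}$ is torsion free, and it embeds in a free module of finite rank. The relations are thus the kernel of a finite matrix over $\bz[\Gamma]$. Its entries lie in a Noetherian subring $\bz[\alpha^{-n}\bz^d]$, over which $\bz[\Gamma]$ is free.

Take $K\subset X_1$ containing the supports of the functions $\delta1_{T_i}$. Consider the map $\bz[\Gamma]^V\to N_{K,\Delta}$ which sends $\mathbf e_i$ to $1\otimes\delta1_{T_i}$. In the direct limit it vanishes on the relations. By finite generation, it vanishes on them already for large $K$ and $\Delta$. On coinvariants it gives maps
$$\bz^V\stackrel{b}{\longrightarrow}C(K_0,\bz)\stackrel{\iota}{\longrightarrow}\cT^1_\Gamma.$$
Enlarging $K$ and $\Delta$, we may assume that $b$ and $\iota b$ have the same kernel $Z_0$. We may also assume that $\Delta$ contains every $\gamma$ for which some $T_i\times W_i$ meets some $(T_j\times W_j)+\gamma$.

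For $\eta=(\xi,\xi')\in K_0$, define a combination $\psi^\eta$ of pieces of degree $0$. The piece $(-\gamma,i)$ has the coefficient
$$1_{T_i}(\xi'+\gamma)-1_{T_i}(\xi+\gamma)\quad\mbox{if }\gamma\in\Lambda_\eta,$$
and $0$ otherwise. In terms of \eqref{eqinduced}, pairing with $\psi^\eta$ takes the coefficient of $0\in\Gamma$ and evaluates it at $\eta$. This proves \eqref{eqorth}. It also shows that $b(a)(\eta)=a\cdot\bar\psi^\eta$ for $a\in\bz^V$.

We check that $\psi^\eta$ is a flip of the dual system. For almost every $y\in F$, the pieces of degree $0$ whose window contains $y$ give a tiling of $E$. Exactly one of them, say $(-\gamma,i)$, contains $\xi$, and exactly one, say $(-\gamma',i')$, contains $\xi'$. If these are different pieces, then $\eta+\gamma$ and $\eta+\gamma'$ lie in $K$, and $\gamma-\gamma'\in\Delta$. So $\Lambda_\eta$ contains both of $\gamma,\gamma'$ or neither. In all cases $\sum_P\psi^\eta_P1_{W(P)}(y)=0$. The negative coefficients of $\psi^\eta$ equal $-1$, and their tiles all contain $\xi$. These tiles thus meet in positive measure, so by coincidence the pieces have a common descendant. This is a common ancestor in the dual system.

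The lattice $Z_0$ is a $C$-invariant direct summand of $\bz^V$, and it generates $Z$. The dual of $Z$ is therefore the quotient of $D(C^T)$ by the classes of $Z_0^\perp\subset\bz^V$. The vectors $\bar\psi^\eta$ lie in $Z_0^\perp$, and there are finitely many of them. It remains to show that their classes generate the class of any $\chi\in Z_0^\perp$.

The functions in $b(\bz^V)$ are constant on the parts of a finite partition of $K_0$, so they lie in a group $\bz^k$. Let $N$ be the saturation of $b(\bz^V)$ in $\bz^k$. By Proposition \ref{prophom}(ii), $\iota N\subset\delta\cT^0_\Gamma$. Hence $\iota N\subset t^m\iota b(\bz^V)$ for some $m\geq0$. The rule $t^m\iota b(a)\mapsto a\cdot\chi$ is well defined. It gives a homomorphism $N\to\bz$ which takes $b(a)$ to $aC^m\cdot\chi$. This homomorphism extends to $\bz^k$, so it is an integer combination of evaluations at points $\eta$. Thus $\chi(C^T)^m$ is an integer combination of the vectors $\bar\psi^\eta$. Its class in $D(C^T)$ is $t^{-m}\chi$.
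\end{proof}

\subsection{Encodings by a prescribed shift}
If we apply Theorem \ref{thchange} to the dual system, the windows stay the same but the tiles change. We show that the flips survive.

\begin{lemma}\label{lemsurvive}
Let $\bC$ be full. Suppose that the dual of $\bC'$ is obtained from the dual of $\bC$ by Theorem \ref{thchange}, using the flips $\Psi$. Let $\kappa^*:Z\to D(C')$ be dual to the map induced by $\kappa$. Then $\kappa^*R$ is generated by the classes of finitely many flips of $\bC'$.
\end{lemma}

\begin{proof}
For a combination $a$ and a piece $P$ of large degree $n$, write $a(P)$ for the coefficient of $P$ in $a_n$. Then $a(P)$ is the sum of the values of $a$ on the parents of $P$. Conversely, a function on pieces of large degree which has this property, and has finite support in each degree, comes from a combination. Expanding \eqref{eqpair} in powers of $t$, we find
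\begin{equation}\label{eqseries}
\langle\bar a,[P]\rangle=\sum_{n\gg0}t^n\sum_{\deg g=n}a(gP)\pmod S,
\end{equation}
where $[P]$ is the class of $P$ in $D(C^T)$.

Let $\phi=\phi^+-P_0$ be a flip from Proposition \ref{propflips}(i). For pieces $Q$ of $\bC'$ of large degree, put $\phi'(Q):=\phi(\kappa Q)$. The map $\kappa$ is finite-to-one and changes degrees by a bounded amount. By \eqref{eqorth}, the function $\phi$, extended linearly, vanishes on $g\psi$ for all $\psi\in\Psi$ and all $g$ of large degree. So by Theorem \ref{thchange}(ii), $\phi'(Q)$ is the sum of the values of $\phi'$ on the parents of $Q$. Thus $\phi'$ comes from a combination of pieces of one large degree, which we also call $\phi'$. By \eqref{eqseries} its class is $\kappa^*\bar\phi$.

By Lemma \ref{lemnorm}(ii) we have $\|\phi_n\|\to0$. Hence $\|\phi'_n\|\to0$, so $\phi'$ is a relation. If $\phi'(Q)<0$, then $\phi'(Q)=-1$ and $\kappa Q$ is a descendant of $P_0$. In that case $W(Q)=W(\kappa Q)\supset W(P_0)$. Since the dual of $\bC'$ is coincident, all such $Q$ have a common ancestor. So $\phi'$ is a flip.
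\end{proof}

We can now prove the main result.

\begin{theorem}\label{thmain}
Let $A$ be a nonsingular integer matrix with no eigenvalue on the unit circle, and let $L$ be as in \eqref{eqL}. Let $M$ be a block triangular integer matrix which has $L$ as one of its diagonal blocks.

{\rm(i)} There is an exact digit system whose adjacency matrix is shift equivalent to $M$ if and only if $M$ is admissible.

{\rm(ii)} Let $B$ be a primitive matrix of spectral radius $\lambda$ which is shift equivalent to $M$. Then $\Sigma_B$ encodes $\sa$, and $\Sigma_B$ is conjugate to the shift of a Markov partition for $\sigma_A$.
\end{theorem}

\begin{proof}
(i) Admissibility is clearly necessary, so assume it. Dividing out the invariant sublattice which precedes the block $L$, we get a matrix $M'$, a surjection $D(M)\to D(M')$, and an inclusion $D(L)\subset D(M')$. The inclusion comes from an invariant direct summand, so its dual is surjective.

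Let $\bC^0$ be the system of Proposition \ref{propfull}. The module $\cT^0_\Gamma$ is a torsion free quotient of $D(C^0)$. So it equals $D(M_0)$, where $M_0$ is induced by $C^0$ on a quotient lattice. It contains $D(L)$. Hence $\lambda$ is a simple and strictly dominant eigenvalue of both $M_0$ and $M'$, and the numbers $o_n(M_0)$, $o_n(M')$ are positive for large $n$. Choose a permutation matrix $\Pi$ with so many short cycles that $M_0\oplus\Pi$ and $M'\oplus\Pi$ are admissible and have positive trace. We apply Theorem \ref{thchange} three times.

First apply it to $\bC^0$, the flips of Proposition \ref{propflips}(i), and the projection $D(M_0\oplus\Pi)\to D(M_0)$. We get an exact system $\bC^1$ with the same tiles, so $\bC^1$ is full. For this system,
$$R=D(\Pi),\qquad Z=D(L)\oplus D(\Pi).$$

Next apply it to the dual of $\bC^1$, the flips $\Psi$ of Proposition \ref{propflips}(ii), and the surjection which is dual to the inclusion $Z\subset D(M')\oplus D(\Pi)$. By Proposition \ref{propexact}, the result is the dual of an exact system $\bC^2$. We have
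$$D(C^2)\cong D(M')\oplus D(\Pi),$$
and $\kappa^*$ is the given inclusion. By Lemma \ref{lemsurvive}, the summand $D(\Pi)$ is generated by the classes of finitely many flips of $\bC^2$.

Finally apply it to $\bC^2$, these flips, and the surjection $D(M)\to D(M')$. We get an exact system $\bC$ with $D(C)\cong D(M)$.

(ii) The matrix $M$ is admissible, so (i) provides $\bC$. Let $\varphi:\Sigma_B\to\Sigma_C$ be the map of Theorem \ref{thashley}. Pass to a higher block presentation of $\Sigma_B$ on which $\varphi$ depends on one edge, and give each edge the label of its image. This is a digit system with decoding map $\pi\circ\varphi$. Since $\varphi$ takes doubly transitive paths to doubly transitive paths, condition (ii) of Proposition \ref{propexact} holds. That proposition completes the proof.
\end{proof}

\subsection{Consequences and examples}
We first return to the setting of \cite{DJP09}.

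\begin{corollary}\label{corexp}
Let $A$ be expansive, and let $q=|\det A|$. A mixing shift of finite type encodes $\sa$ if and only if its entropy is $\log q$. In particular, there are $k\geq1$ and a function $\mathbf d:\{1,\dots,q\}^k\to\bz^d$ such that
$$\omega\mapsto(x_0,x_{-1},x_{-2},\dots),\qquad x_n:=\sum_{j\geq1}(A^T)^{-j}\,\mathbf d(\omega_{n+j}\dots\omega_{n+j+k-1})\pmod{\bz^d},$$
is an encoding of $\sa$ by the full shift on $q$ letters.
\end{corollary}

\begin{proof}
Bounded-to-one factor maps preserve entropy, so the condition is necessary. Here $L$ is the $1\times1$ matrix $(q)$. If $B$ has spectral radius $q$, extend a primitive integer eigenvector for $q$ to a basis of the lattice. This makes $B$ block triangular with the block $L$, and Theorem \ref{thmain}(ii) applies. For the formula take $B=(q)$, and compose with a power of $\sigma_A$ to bring the digits into $\bz^d$.
\end{proof}

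Ordinary digit sets are the case $k=1$. So the obstruction to Haar bases disappears when a digit may depend on finitely many neighboring letters.

Recall that the zeta function of $\Sigma_B$ is $1/\det(I-tB)$.

\begin{corollary}\label{corzeta}
Let $f(t)=\prod_{n\geq1}(1-t^n)^{o_n}$ be an integer polynomial with $f(0)=1$. Consider the condition
\begin{itemize}
\item[$(\dagger)$] $o_n\geq0$ for all $n$, and the only zero of $f$ in $|t|\leq1/\lambda$ is a simple zero at $1/\lambda$.
\end{itemize}

{\rm(i)} If $f$ is divisible by $\det(I-tL)$, then $1/f$ is the zeta function of a Markov partition for $\sigma_A$ if and only if $(\dagger)$ holds.

{\rm(ii)} If the characteristic polynomial of $L$ is irreducible, the same equivalence holds for every $f$.

{\rm(iii)} There is a Markov partition whose nonzero eigenvalues are exactly those of $L$ if and only if $o_n(L)\geq0$ for all $n$. There is always one whose only additional nonzero eigenvalues are roots of unity.
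\end{corollary}

\begin{proof}
The matrix of a Markov partition for $\sigma_A$ is primitive with spectral radius $\lambda$, so $(\dagger)$ is necessary. For (i), apply Theorem \ref{thmain}(i) to the direct sum of $L$ and a companion matrix. In (ii), the condition $f(1/\lambda)=0$ implies the divisibility. For (iii), take $M=L$, or $M=L\oplus\Pi$ with a suitable permutation matrix $\Pi$.
\end{proof}

\begin{example}
Let $A$ have characteristic polynomial $x^4+x+1$. It acts on the $4$-torus with a complex pair of expanding eigenvalues, and $\lambda=1.4012\dots$. We have
$$\det(I-tL)=1-t^2-t^3-t^4+t^6.$$
The numbers $o_1(L),\dots,o_{13}(L)$ are $0,1,1,1,1,0,2,1,2,2,4,4,6$. The other eigenvalues of $L$ are $1/\lambda$ and four numbers of modulus $1$. So for $n\geq14$,
$$n\,o_n(L)\geq\lambda^n-4-\sum_{m\leq n/2}(\lambda^m+5)>0.$$
Hence this automorphism has a Markov partition whose matrix is shift equivalent to $\ext^2A$.
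\end{example}

\begin{example}
Let $A=A_0\oplus A_0$, where $A_0=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The eigenvalues of $L$ are those of $A_0^2$, together with $-1$ four times. So $\tr L=-1$, and $L$ is not shift equivalent to any nonnegative matrix. For $M=L\oplus(1)$ we have $o_1=0$, $o_2=6$, and $o_n=o_n(A_0^2)$ for $n\geq3$. Thus one additional eigenvalue $1$ is enough.
\end{example}

\begin{remark}
We do not prove that the matrix of every encoding contains $L$ as a block up to shift equivalence. So the Question of section 2 is answered completely for expansive matrices, and at the level of zeta functions when $L$ has irreducible characteristic polynomial. For other $A$, Theorem \ref{thmain} gives a sufficient condition. The construction prescribes the shift up to conjugacy; it does not bound the number of rectangles or make them connected.
\end{remark}

\end{document}
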